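\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbC}{\mathbf{C}}
\newcommand{\bbG}{\mathbf{G}}
\newcommand{\bbP}{\mathbf{P}}
\newcommand{\bbQ}{\mathbf{Q}}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\too}{\longrightarrow}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
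\newcommand{\Ybar}{\overline{Y}}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lefschetz formulas and Hodge classes]{Lefschetz formulas and Hodge classes\\ via operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A22, 14C30, 19D35, 19L10, 47L20}

\begin{abstract}
Every ideal $\cJ$ of compact operators yields an additive invariant of complex dg categories, namely homotopy $K$-theory with coefficients in $\cJ$. We prove that the cohomology classes which it produces on smooth projective varieties satisfy the Lefschetz formula for Fourier-Mukai functors if and only if $\cJ$ contains a Schatten ideal. For every other ideal, the even classes so obtained are Hodge classes. Two further rates of decay of singular values force the weight condition on open varieties, and algebraicity.
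\end{abstract}

\maketitle

\section{Introduction: traces, singular values, and Hodge classes}

All varieties are defined over $\bbC$. The following fixed point formula is due to Lunts for Betti cohomology, and to Cisinski and Tabuada in general.

\begin{theorem}{(see \cite{Lunts} and \cite[Thm.~1.9]{CisTab})}\label{thm:Lunts}
If $H^\ast$ is a Weil cohomology, $X$ a smooth projective variety, and $\Phi_\cE$ the Fourier-Mukai functor of a perfect complex $\cE$ on $X\times X$, then
\begin{equation}\label{eq:Lefschetz}
\sum_i(-1)^i\dim\HH_i(\cE)=\Tr H^{\even}(\Phi_\cE)-\Tr H^{\odd}(\Phi_\cE)\,.
\end{equation}
\end{theorem}

The left-hand side is defined in terms of dg categories. To do the same for the right-hand side, one has to extract rational cohomology from noncommutative data. The classical way of making algebraic $K$-theory topological is to stabilize it by an ideal of compact operators. Building on work of Karoubi, Wodzicki and Cuntz-Thom \cite{CunTh}, Corti\~nas and Thom obtained the following result, where $\KH$ is Weibel's homotopy $K$-theory \cite{Weibel}.

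\begin{theorem}{(see \cite[Thm.~6.5.3]{CorTh})}\label{thm:CT}
Let $\cJ$ be a sub-harmonic operator ideal, for instance a Schatten ideal $\cL^q$ with $0<q<\infty$. Then $\KH_\ast(A\otimes\cJ)$ is $2$-periodic for every $\bbC$-algebra $A$.
\end{theorem}

At the opposite end, the ideal of finite rank operators gives back algebraic $K$-theory, and hence algebraic cycles. Our subject is what happens in between. For any operator ideal $\cJ$, any smooth quasi-projective variety $X$ and any $j\geq 0$, there is a Chern character (see \S\ref{sec:KH})
\begin{equation}\label{eq:ch}
\ch:\KH_{-j}(X;\cJ)\too\bigoplus_{i\equiv j\ (2)}H^i(X,\bbQ)\,.
\end{equation}
Let $H^{\even}_\cJ(X)$ and $H^{\odd}_\cJ(X)$ be the $\bbQ$-spans of its image for $j=0$ and $j=1$, and let $H^\ast_\cJ(X)$ be their sum. We first determine all the ideals for which this theory obeys the Lefschetz formula. No topological or multiplicative hypothesis is made on $\cJ$.

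\begin{theorem}[Lefschetz with operator coefficients]\label{thm:main}
For an operator ideal $\cJ$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\cJ$ contains $\cL^q$ for some $q>0$;
\item[(ii)] $H^\ast_\cJ(X)=H^\ast(X,\bbQ)$ for every smooth projective $X$;
\item[(iii)] for every smooth projective $X$ and every $\cE$, the space $H^\ast_\cJ(X)$ is stable under $\Phi_\cE$, and \eqref{eq:Lefschetz} holds with $H^\ast_\cJ$ in place of $H^\ast$;
\item[(iv)] equality \eqref{eq:Lefschetz} holds for $H^\ast_\cJ$ and the identity functor of one K3 surface.
\end{itemize}
\end{theorem}

Below this threshold, the singular values of the elements of $\cJ$ control the position of the classes in Deligne's mixed Hodge structure.

\begin{theorem}\label{thm:Hodge}
Let $X$ be a smooth quasi-projective variety, $x\in\KH_{-j}(X;\cJ)$ with $j\geq0$, and $c\in H^i(X,\bbQ)$ a homogeneous component of $\ch(x)$.
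\begin{itemize}
\item[(i)] If $\cJ$ contains no Schatten ideal, then $c\in F^{(i-j)/2}H^i(X,\bbC)$.
\item[(ii)] If $\cJ$ contains none of the operators $\diag(\exp(-n^A))$, $A>0$, then moreover $c\in W_{i-j}H^i(X,\bbQ)$. In particular, $c=0$ when $j>0$.
\item[(iii)] There is a sequence of positive numbers $\lambda_n$, depending only on $X$, such that $H^{\even}_\cJ(X)$ is the span of the algebraic cycles whenever $\diag(\lambda_n)\notin\cJ$. One sequence serves for any given countable set of varieties, for instance for all those defined over $\overline{\bbQ}$.
\end{itemize}
\end{theorem}

On a projective variety, a rational class in $F^pH^{2p}$ is a Hodge class. We therefore get a dichotomy.

\begin{corollary}\label{cor:dichotomy}
Let $X$ be smooth and projective. For every operator ideal $\cJ$, either $H^{\even}_\cJ(X)=H^{\even}(X,\bbQ)$, or
$$\{\text{algebraic classes}\}\subset H^{\even}_\cJ(X)\subset\{\text{Hodge classes}\}\,.$$
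If $X$ satisfies the Hodge conjecture, for instance if $\dim X\leq 3$, then $H^{\even}_\cJ(X)$ takes at most two values as $\cJ$ runs through all operator ideals.
\end{corollary}

The main step is an inequality for finite matrices. Let $Y$ be a smooth affine variety. A matrix $a$ of regular functions on $Y$ for which $a^2-a$ is small has a topological Chern character $\ch(a)$; see Definition~\ref{def:almost}. We measure distances in cohomology with any fixed norm.

\begin{theorem}\label{thm:inequality}
Given $Y$, $\delta$ and $M$, there are constants $C,\nu,\varepsilon_0>0$ with the following property. For all $n\geq1$, $p\geq 1$ and $0<\varepsilon<\varepsilon_0$, every $(\delta,M,\varepsilon)$-idempotent $a$ of size $n$ satisfies
\begin{align}
\dist\big(\ch_p(a),F^pH^{2p}(Y,\bbC)\big)&\leq C\,n^p\,\varepsilon^{\nu}\,,\label{eq:ineqF}\\
\dist\big(\ch_p(a),W_{2p}H^{2p}(Y,\bbC)\big)&\leq C\,n^p\,|\log\varepsilon|^{-1/2}\,.\label{eq:ineqW}
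\end{align}
\end{theorem}

The point is that the bounds are polynomial in the size $n$. Theorem~\ref{thm:inequality} is proved in \S\ref{sec:inequality}. The matrix $a$ defines a holomorphic vector bundle on a large bounded part of $Y$. We dominate its curvature by a closed positive form on a compactification, whose mass is an intersection number, and then apply Stokes' formula. Theorems~\ref{thm:Hodge} and \ref{thm:main} are deduced in \S\ref{sec:Hodge} and \S\ref{sec:Lefschetz}, by truncating operators to matrices.

Two things are not proved here. We do not show that every Hodge class lies in $H^{\even}_\cJ(X)$ for some ideal containing no Schatten ideal; a statement of this kind is suggested by Clausen's modified Hodge conjecture \cite{Clausen}. Nor do we treat arbitrary smooth proper dg categories, for which the rational structure is the subject of Blanc's lattice conjecture \cite{Blanc}.

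\subsection*{Notations}
Tensor products are algebraic and taken over $\bbC$. Algebras need not have a unit. Varieties are connected, and are identified with their spaces of complex points. We write $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$, and $T^m\subset\bbG_m^m$ for the compact torus.

\section{Operator ideals}\label{sec:ideals}

Let $\cB$ be the algebra of bounded operators on a separable infinite-dimensional Hilbert space $\mathsf H$. An \emph{operator ideal} is a two-sided ideal $0\neq\cJ\subsetneq\cB$. It contains the finite rank operators and is contained in the ideal $\cK$ of compact operators. Any unitary $\mathsf H^k\simeq\mathsf H$ identifies $M_k(\cJ)$ with $\cJ$.

Write $s_0(T)\geq s_1(T)\geq\cdots$ for the singular values of a compact operator $T$. If $T\in\cJ$ and $s_n(T')=O(s_n(T))$, then $T'\in\cJ$; see \cite{Calkin}. Hence, for a non-increasing sequence of positive numbers $\lambda_n$,
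\begin{equation}\label{eq:Calkin}
\diag(\lambda_n)\notin\cJ\ \text{ and }\ T\in\cJ\quad\Longrightarrow\quad s_n(T)\leq\lambda_n\ \text{ for infinitely many }n\,.
\end{equation}
The Schatten ideal $\cL^q$ consists of the operators with $\sum s_n(T)^q<\infty$. These satisfy $s_n(T)=O(n^{-1/q})$. So an ideal containing no Schatten ideal contains none of the operators $\diag(n^{-A})$.

\begin{remark}
An ideal containing no Schatten ideal need not be contained in one, since \eqref{eq:Calkin} only constrains a subsequence of the singular values. Thus no trace is available in Theorem~\ref{thm:Hodge}. Note also that each hypothesis of that theorem is satisfied by ideals containing operators of infinite rank. For (iii), take the ideal generated by $\diag(\lambda_{n^2}/n)$.
\end{remark}

\section{Homotopy $K$-theory with operator coefficients}\label{sec:KH}

Let $\Omega=z(1-z)\bbC[z]$. For an algebra $R$ we have
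\begin{equation}\label{eq:KH}
\KH_{-j}(R)=\varinjlim_m K_{-m}(R\otimes\Omega^{\otimes(m-j)})\,,
\end{equation}
and $K_{-m}(S)$ is a natural quotient of $K_0(S[t_1^{\pm1},\dots,t_m^{\pm1}])$; see \cite{Cortinas}. When $R$ is a Banach algebra, the comparison map from $\KH_{-j}(R)$ to topological $K$-theory is obtained by restricting the variables $z$ to $[0,1]$ and the variables $t$ to the unit circle, and taking the top component along $T^m$.

Let $Y$ be a smooth affine variety and $Z\subset Y$ a compact deformation retract. The homomorphism $\cO(Y)\otimes\cJ\to C(Z,\cK)$, the comparison map, and the topological Chern character define \eqref{eq:ch} on $\KH_\ast(Y;\cJ):=\KH_\ast(\cO(Y)\otimes\cJ)$.

For a smooth quasi-projective $X$, choose an affine variety $Y$ which is a torsor over $X$ under a vector bundle \cite{Jouanolou}, and put $\KH_\ast(X;\cJ):=\KH_\ast(Y;\cJ)$. The projection $Y\to X$ induces an isomorphism on $K_0$ and an isomorphism of mixed Hodge structures. By Zariski descent and homotopy invariance, $\KH(X;\cJ)$ is the value at $\mathsf{perf}(X)$ of the additive invariant which sends a dg category $\cA$ to the fiber of $\KH(\cA\otimes(\bbC\oplus\cJ))\to\KH(\cA)$. A projection of rank one gives a homomorphism $\bbC\to\cJ$, so that $H_\cJ^{\even}(X)$ always contains the algebraic classes.

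The next lemma replaces homotopy $K$-theory by $K_0$. Consider the quadric $Q=\{uv=z(1-z)\}\subset\bbC^3$. It is the variety of $2\times 2$ idempotents of rank one, and hence an affine line bundle over $\bbP^1$. It retracts onto the sphere $S^2=\{v=\bar u,\ z\in[0,1]\}$.

\begin{lemma}\label{lem:quadric}
For every $x\in\KH_{-j}(Y;\cJ)$, with $j\geq 0$, there are an integer $k\geq0$ and a class $y\in K_0(\cO(Y\times Q^k\times\bbG_m^j)\otimes\cJ)$ such that
$$\ch(x)=\pm\int_{(S^2)^k\times T^j}\ch(y)\,.$$
\end{lemma}

\begin{proof}
By \eqref{eq:KH}, the class $x$ comes from $[e]-[e_0]$, where $e_0$ is a scalar idempotent matrix, $e$ is an idempotent matrix, and $e-e_0$ has entries in
$$\cO(Y)\otimes\cJ\otimes\Omega^{\otimes k}\otimes\bbC[t_1^{\pm1},\dots,t_{k+j}^{\pm1}]\,.$$
Up to sign, $\ch(x)$ is the integral of the Chern character of $[e]-[e_0]$ over $[0,1]^k\times T^{k+j}$, relative to the boundary of the cube.

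Let $L$ bound the absolute values of the exponents of the $t_i$ in $e$. Choose a real polynomial $g$ with $g\equiv0$ modulo $z^{L+1}$ and $g\equiv1$ modulo $(1-z)^{L+1}$. For each $i\leq k$, substitute
$$z_i\longmapsto g(z_i)\,,\qquad t_i\longmapsto u_i\,.$$
This is a homomorphism $\bbC[z_i,t_i^{\pm1}]\to\cO(Q)[u_i^{-1}]$, so it takes $e$ to an idempotent $e'$. On $Q$, the function $g(1-g)$ is divisible by $(uv)^{L+1}$. Hence $e'$ has no poles, and equals $e_0$ wherever some $z_i$ is $0$ or $1$. Put $y=[e']-[e_0]$.

The map $[0,1]\times T^1\to S^2$ given by $u=\sqrt{z(1-z)}\,t$ has degree $\pm1$. The pullback of $e'$ under $k$ copies of this map is homotopic to $e$, relative to the boundary of the cube. Indeed, first deform the radius $\sqrt{z(1-z)}$ linearly to $1$; this is continuous up to the boundary because of the factor $(z(1-z))^{L+1}$. Then deform $g(z)$ linearly to $z$. The two integrals therefore agree up to sign.
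\end{proof}

\section{Almost idempotents}\label{sec:almost}

Let $Y$ be a smooth affine variety of dimension $d$. We fix a smooth projective variety $\Ybar\subset\bbP^N$ such that $Y=\Ybar\cap\bbC^N$ and the reduced boundary $D=\Ybar\smallsetminus Y$ has simple normal crossings. To obtain one, resolve a projective closure of $Y$ by blow-ups with centers at infinity. A large multiple of the hyperplane at infinity, minus a suitable exceptional divisor, is then very ample and effective with support $D$.

Put $\rho(y)=(1+|y|^2)^{1/2}$ and $Y_R=\{\rho<R\}\subset Y$. Choose $R_0$ larger than all the critical values of $\rho$, and let $Z=\{\rho\leq R_0\}$. For $R>R_0$, the inclusions $Z\subset Y_R\subset Y$ are homotopy equivalences. Matrices are given the operator norm.

\begin{definition}\label{def:almost}
Let $\delta,M\geq1$ be integers and $\varepsilon>0$. A \emph{$(\delta,M,\varepsilon)$-idempotent of size $n$} is a matrix $a\in M_n(\cO(Y))$, whose entries are restrictions of polynomials of degree $\leq\delta$, such that
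$$\|a\|\leq M\rho^\delta\qquad\text{and}\qquad\|a^2-a\|\leq\varepsilon\rho^{2\delta}\qquad\text{on }Y\,.$$
Define $R$ by $\varepsilon R^{2\delta}=1/8$. Since $(2a-1)^2=1+4(a^2-a)$, the binomial series
\begin{equation}\label{eq:hat}
\hat a=\tfrac12+\big(a-\tfrac12\big)\big(1+4(a^2-a)\big)^{-1/2}
\end{equation}
is a holomorphic idempotent on $Y_R$, with $\|\hat a\|\leq3M\rho^\delta$. When $R>R_0$, we write $\ch_p(a)\in H^{2p}(Y_R,\bbQ)=H^{2p}(Y,\bbQ)$ for the Chern character of the image of $\hat a$.
\end{definition}

By \eqref{eq:hat}, we have $\|\hat a-a\|=O(\varepsilon)$ on $Z$, uniformly in $n$.

\begin{lemma}\label{lem:truncation}
Let $y\in K_0(\cO(Y)\otimes\cJ)$. There are constants $\delta,M,C_0$, an operator $T\in\cJ$, and matrices $a_n$ of size $n$, such that:
\begin{itemize}
\item[(i)] $a_n$ is a $(\delta,M,\varepsilon)$-idempotent for every positive $\varepsilon\geq C_0s_n(T)$;
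\item[(ii)] $\ch_p(a_n)=\ch_p(y)$ for all $p\geq1$ and all large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $y=[e]-[e_0]$, where $e_0\in M_k(\bbC)$ is an orthogonal projection and $e=e_0+\sum_if_i\otimes T_i$ is an idempotent. The sum is finite, the $f_i$ have degree at most some $\delta\geq 1$, and $T_i\in M_k(\cJ)$. Put
$$S=\sum_i(T_i^\ast T_i+T_iT_i^\ast)\,,\qquad T=\big(2e_0Se_0+2(1-e_0)S(1-e_0)\big)^{1/2}\,.$$
The operator $T$ is the absolute value of a finite column of elements of $M_k(\cJ)$, so it lies in $M_k(\cJ)\simeq\cJ$. It commutes with $e_0$, and $T^2=S+(2e_0-1)S(2e_0-1)\geq S$.

Let $P_n$ be the orthogonal projection onto $n$ orthonormal eigenvectors of $T$ with the largest eigenvalues, chosen to be eigenvectors of $e_0$ as well. Both $T_i(1-P_n)$ and $(1-P_n)T_i$ have norm at most $s_n(T)$. Hence $\|T_i-P_nT_iP_n\|\leq2s_n(T)$. Let $a_n=P_neP_n$, acting on the range of $P_n$, and put $e_n=a_n\oplus e_0(1-P_n)$. Then
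$$\|e\|,\ \|e_n\|\leq M\rho^\delta\qquad\text{and}\qquad\|e-e_n\|\leq C's_n(T)\rho^\delta\,,$$
with $M$ and $C'$ independent of $n$. As $e^2=e$, this gives (i).

On $Z$, the idempotents $\hat a_n\oplus e_0(1-P_n)$ converge uniformly to $e$. For large $n$ they are therefore conjugate to $e$ in $C(Z,M_k(\bbC\oplus\cK))$. So the topological class of $y$ differs from that of the image of $\hat a_n$ by a trivial bundle, which gives (ii).
\end{proof}

\section{The Chern character of an almost idempotent}\label{sec:inequality}

We keep the notations of \S\ref{sec:almost}, and fix a $(\delta,M,\varepsilon)$-idempotent $a$ of size $n$ and an integer $1\leq p\leq d$. The letter $C$ denotes constants which are independent of $n$, $\varepsilon$ and $a$. Put
$$\ell=\log\rho\,,\qquad r=\log R=\frac{1}{2\delta}\log\frac1{8\varepsilon}\,.$$
We take $\varepsilon$ small enough that $r\geq1$ and $R>R_0$. The form $\omega=dd^c\ell$ extends to the Fubini-Study form of $\Ybar$.

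We shall measure forms with a K\"ahler metric which is stretched in the radial direction. Fix a smooth convex function $\kappa$ on $[0,\infty)$ with $\kappa'\geq1$ everywhere, $\kappa''\geq1$ on $[0,\frac12]$, and $\kappa'=2$ on $[1,\infty)$. Let
$$\eta=dd^c\big(r\,\kappa(\ell/r)\big)=\kappa'(\ell/r)\,\omega+r^{-1}\kappa''(\ell/r)\,d\ell\wedge d^c\ell\,.$$
The function $r\kappa(\ell/r)-2\ell$ is constant near $D$. Hence $\eta$ is a K\"ahler form on $\Ybar$, cohomologous to $2\omega$. Moreover,
\begin{equation}\label{eq:eta}
|\cdot|_\eta\leq|\cdot|_\omega\ \text{ on differential forms},\qquad |d\ell|_\eta\leq C\sqrt r\ \text{ on }\{\ell\leq r/2\}\,.
\end{equation}

Let $E\subset Y_R\times\bbC^n$ be the image of $\hat a$, with the induced Hermitian metric. Let $\gamma$ be its $p$-th Chern character form, a closed form of type $(p,p)$. Let $\omega_E\geq0$ be the opposite of its first Chern form.

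\begin{lemma}\label{lem:pointwise}
On $Y_R$ we have $|\gamma|_\eta\,\eta^d\leq C\,\omega_E^p\wedge\eta^{d-p}$, with $C$ depending only on $d$.
\end{lemma}

\begin{proof}
Let $\beta$ be the second fundamental form of $E$, a $(1,0)$-form with values in $\mathrm{Hom}(E,E^\perp)$. Up to universal constants, the curvature of $E$ is $\beta^\ast\wedge\beta$, the form $\omega_E$ is its trace, and $\gamma$ is the trace of its $p$-th power. At a given point, choose an $\eta$-orthonormal coframe $\theta_1,\dots,\theta_d$ which diagonalizes $\omega_E$, and write $\beta=\sum B_i\theta_i$. Let $\mu_i$ be the square of the Hilbert-Schmidt norm of $B_i$, and $\mu_I=\prod_{i\in I}\mu_i$. Then $\omega_E^p\wedge\eta^{d-p}$ is a universal positive multiple of $\sum_{|I|=p}\mu_I\cdot\eta^d$.

The coefficient of $\theta_I\wedge\bar\theta_{I'}$ in $\gamma$ is a universal linear combination of traces of products in which each $B_i$, $i\in I$, and each $B_{i}^\ast$, $i\in I'$, occurs once. The trace of a product of at least two operators is bounded by the product of their Hilbert-Schmidt norms. This coefficient is therefore at most $C\sqrt{\mu_I\mu_{I'}}\leq C(\mu_I+\mu_{I'})$ in absolute value.
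\end{proof}

\begin{lemma}\label{lem:mass}
We have $\displaystyle\int_{\{\ell\leq r/2\}}\omega_E^p\wedge\eta^{d-p}\leq C\,n^p$.
\end{lemma}

\begin{proof}
Let $k\leq n$ be the rank of $E$, and $f=\log\|\Lambda^k\hat a\|$. The operator $\Lambda^k\hat a$ is a holomorphic idempotent of rank one with image $\det E$. Locally it equals $\sigma\otimes\tau$, where $\sigma$ is a holomorphic frame of $\det E$ and $\tau$ is a nowhere vanishing holomorphic covector. Thus $f=\log\|\sigma\|+\log\|\tau\|$ is smooth, and
$$dd^cf\geq dd^c\log\|\sigma\|=\omega_E\,.$$
Put $b=\max(\delta,\log3M)$. Since $1\leq\|\Lambda^k\hat a\|\leq(3M\rho^\delta)^n$, we have $0\leq f\leq2bnr$ on $Y_R$.

Consider the plurisubharmonic function $h=18bn\,(\ell-2r/3)$. We have $h\leq f-1$ where $\ell\leq r/2$, and $h\geq f+1$ where $5r/6\leq\ell<r$. Let $\tilde f$ be a regularized maximum of $f$ and $h$, equal to $\max(f,h)$ wherever $|f-h|\geq1$; see \cite[I.5.18]{Demailly}. Extend it by $h$ outside $Y_R$. This is a smooth plurisubharmonic function on $Y$, and $\tilde f-h$ has compact support. Hence $dd^c\tilde f$ extends to a closed semipositive form on $\Ybar$ which is cohomologous to $18bn\,\omega$, and which dominates $\omega_E$ on $\{\ell\leq r/2\}$. The integral is therefore at most
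$$\int_{\Ybar}(dd^c\tilde f)^p\wedge\eta^{d-p}=(18bn)^p\,2^{d-p}\int_{\Ybar}\omega^d\,.\qedhere$$
\end{proof}

Fix a smooth function $\chi_0$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$, and put $\chi=\chi_0(\ell/r)$. The form $d\chi$ is supported in the shell $\Sigma=\{r/4\leq\ell\leq r/2\}$.

\begin{proposition}\label{prop:Stokes}
Every smooth form $\psi$ of degree $2d-2p-1$ on $Y$ satisfies
$$\Big|\int_Y\chi\,\gamma\wedge d\psi\Big|\leq C\,n^p\,r^{-1/2}\sup_\Sigma|\psi|_\eta\,.$$
\end{proposition}

\begin{proof}
As $\gamma$ is closed and $\chi$ has compact support in $Y_R$, the integral equals $-\int d\chi\wedge\gamma\wedge\psi$. By \eqref{eq:eta}, we have $|d\chi|_\eta\leq Cr^{-1/2}$. Now apply Lemmas~\ref{lem:pointwise} and \ref{lem:mass}.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:inequality}}
We may assume $p\leq d$. By Poincar\'e duality, the distance from $\ch_p(a)$ to a subspace $V\subset H^{2p}(Y,\bbC)$ is bounded by a constant times its largest pairing with a basis of the annihilator $V^\perp\subset H^{2d-2p}_c(Y,\bbC)$. So we fix a closed compactly supported form $\varphi$ whose class lies in $V^\perp$. For small $\varepsilon$ we have $\chi=1$ on its support, and the pairing is $\int\chi\,\gamma\wedge\varphi$.

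Suppose first that $V=W_{2p}$. This is the image of $H^{2p}(\Ybar,\bbC)$; see \cite[3.2.17]{Deligne}. Hence $V^\perp$ is the kernel of $H_c^{2d-2p}(Y,\bbC)\to H^{2d-2p}(\Ybar,\bbC)$, and $\varphi=d\psi$ for a smooth form $\psi$ on $\Ybar$. By \eqref{eq:eta}, we have $|\psi|_\eta\leq C$. Proposition~\ref{prop:Stokes} gives \eqref{eq:ineqW}.

Suppose now that $V=F^p$. This is the kernel of the map from $H^{2p}(Y,\bbC)$ to the hypercohomology of $\Omega^{<p}_{\Ybar}(\log D)$. The complex $\Omega^\bullet_{\Ybar}(\log D)(-D)$ resolves the extension by zero of the constant sheaf on $Y$. By Serre duality, $V^\perp$ is the image of the hypercohomology of its subcomplex $\Omega^{>d-p}_{\Ybar}(\log D)(-D)$; this image is $F^{d-p+1}H_c^{2d-2p}$, see \cite{PS}. We compute with the Dolbeault complex
$$\mathsf A=\bigoplus_{s,t}A^{0,t}\big(\Ybar,\Omega^s_{\Ybar}(\log D)(-D)\big)\,.$$
It contains the compactly supported forms on $Y$ as a quasi-isomorphic subcomplex, because both are the global sections of soft resolutions of the same sheaf. Therefore
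$$\varphi=\varphi'+d\psi\,,\qquad\varphi',\psi\in\mathsf A\,,$$
where every component of $\varphi'$ has holomorphic degree $s>d-p$. Since $\gamma$ has type $(p,p)$, we have $\gamma\wedge\varphi'=0$. It remains to estimate $\psi$ on $\Sigma$.

For large $r$, the shell $\Sigma$ is covered by finitely many fixed, relatively compact charts of $\Ybar$ in which
$$D=\{z_1\cdots z_m=0\}\,,\qquad \ell=-\sum_{i\leq m}\alpha_i\log|z_i|+(\text{a smooth function})\,,\qquad\alpha_i\geq1\,.$$
Let $\alpha$ bound the sums $\sum\alpha_i$ in all these charts. Consider a point of $\Sigma$, and number the coordinates so that $|z_1|$ is the smallest of $|z_1|,\dots,|z_m|$ there. As $\ell\geq r/4$, we have $|z_1|\leq Ce^{-r/4\alpha}$.

The form $\psi$ is a sum of products of $z_1\cdots z_m$, of some of the $dz_i/z_i$ with $i\leq m$, and of smooth forms. Substitute in it
$$\frac{dz_1}{z_1}=-\frac1{\alpha_1}\Big(2\,\partial\ell+\sum_{1<i\leq m}\alpha_i\frac{dz_i}{z_i}\Big)+(\text{a smooth form})\,.$$
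The poles along $z_2,\dots,z_m$ are still simple, and are cancelled by the factor $z_2\cdots z_m$. We obtain $\psi=z_1(\psi'+\partial\ell\wedge\psi'')$, where $\psi'$ and $\psi''$ are smooth on the chart and independent of $r$. By \eqref{eq:eta},
$$\sup_\Sigma|\psi|_\eta\leq C\sqrt r\,e^{-r/4\alpha}\,.$$
Proposition~\ref{prop:Stokes} now gives \eqref{eq:ineqF}, with $\nu=1/(8\alpha\delta)$.\qed

\begin{remark}
Measuring a holomorphic bundle on an affine variety by the growth of its curvature is the point of view of Cornalba and Griffiths \cite{CG}. The gluing used in Lemma~\ref{lem:mass} is a standard device of pluripotential theory. For $Y=\bbG_m^2$ and $p=1$, we have $W_2H^2=0$, and \eqref{eq:ineqW} is a quantitative form of the fact that an exactly flat band of a finite range lattice model has Chern number zero \cite{CMST}.
\end{remark}

\section{Hodge classes and algebraic classes}\label{sec:Hodge}

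\subsection*{Proof of Theorem~\ref{thm:Hodge}}
Let $Y\to X$ be the affine torsor of \S\ref{sec:KH}. Lemma~\ref{lem:quadric} attaches to $x$ a class $y$ on the smooth affine variety $Y'=Y\times Q^k\times\bbG_m^j$. Apply Lemma~\ref{lem:truncation} to $y$, and let $\delta$, $M$, $C_0$, $T$ and $a_n$ be the result.

Both $H^2(Q)$ and $H^1(\bbG_m)$ are isomorphic to $\bbQ(-1)$. So integration over $(S^2)^k\times T^j$ is a morphism of mixed Hodge structures
$$H^{2p}(Y')\too H^i(Y)(-k-j)\,,\qquad i=2p-2k-j\,.$$
It takes $F^p$ into $F^{(i-j)/2}H^i(Y)$ and $W_{2p}$ into $W_{i-j}H^i(Y)$. It also takes algebraic classes to algebraic classes when $j=0$, by homotopy invariance and the projective bundle formula, since $Q$ is an affine line bundle over $\bbP^1$. In the three cases it thus suffices to show that $\ch_p(y)$ lies in $F^p$, lies in $W_{2p}$, or is algebraic. This is clear for $p=0$, so let $p\geq1$.

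(i) Let $\nu$ be the exponent given by Theorem~\ref{thm:inequality} for $(Y',\delta,M)$, and choose $A>p/\nu$. By \eqref{eq:Calkin}, we have $s_n(T)\leq n^{-A}$ for infinitely many $n$. For large such $n$, inequality \eqref{eq:ineqF} applied to $a_n$ with $\varepsilon=C_0n^{-A}$ gives
$$\dist(\ch_p(y),F^p)=O(n^{p-\nu A})\,.$$
The left-hand side does not depend on $n$, so it is zero.

(ii) The ideal $\cJ$ contains no Schatten ideal, so (i) applies. Choose $A>2p$. By \eqref{eq:Calkin}, we have $s_n(T)\leq\exp(-n^A)$ for infinitely many $n$. For these, \eqref{eq:ineqW} gives
$$\dist(\ch_p(y),W_{2p})=O(n^{p-A/2})\,,$$
so this distance is zero too. The last assertion holds because $W_{i-1}H^i(X)=0$ for smooth $X$.

(iii) Fix $Y'$, $\delta$, $M$ and $n$. The matrices $a$ of size $n$ and degree $\leq\delta$ with $\|a\|\leq M\rho^\delta$ form a compact set. The function $\sup_{Y'}\rho^{-2\delta}\|a^2-a\|$ is continuous on this set, and vanishes exactly at the idempotents. Hence there is a number $\varepsilon(Y',\delta,M,n)>0$ such that every $(\delta,M,\varepsilon(Y',\delta,M,n))$-idempotent of size $n$ is within $1/n$ of an idempotent of $M_n(\cO(Y'))$, uniformly on the compact retract $Z\subset Y'$.

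As $X$ runs through a countable set, there are countably many triples $(Y\times Q^k,\delta,M)$. Enumerate them. Choose a non-increasing sequence $\lambda_n>0$, tending to zero, such that $n\lambda_n\leq\varepsilon(Y',\delta,M,n)$ for the first $n$ triples.

If $\diag(\lambda_n)\notin\cJ$, then \eqref{eq:Calkin} shows that $C_0s_n(T)\leq\varepsilon(Y',\delta,M,n)$ for infinitely many $n$. For these $n$ there are algebraic idempotents $a'_n$ with $\|a'_n-\hat a_n\|\to0$ uniformly on $Z$. The norms of the $\hat a_n$ on $Z$ are bounded independently of $n$. So, for large such $n$, the images of $a'_n$ and $\hat a_n$ are isomorphic topological bundles on $Z$. Thus $\ch_p(y)$ is the Chern character of an algebraic vector bundle. The opposite inclusion was noted in \S\ref{sec:KH}.\qed

\section{Lefschetz formula with operator coefficients}\label{sec:Lefschetz}

The existence of classes rests on the usual pairing between $K$-theory and finitely summable Fredholm modules \cite{Connes}.

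\begin{lemma}\label{lem:Fredholm}
Let $Y$ be a smooth affine variety, $P$ a closed manifold, and $w\in K_0(\cO(Y)\otimes C^\infty(P))$. For every $q>0$ and every $h\in H_{\even}(P,\bbQ)$, the slant product $\ch(w)/h$ is a rational multiple of the Chern character of an element of $K_0(\cO(Y)\otimes\cL^q)$.
\end{lemma}

\begin{proof}
A nonzero multiple of $h$ is the Chern character of a class in the $K$-homology group $K_0(P)$. Such a class is given by twisted Dirac operators on closed manifolds mapping smoothly to $P$; see \cite{BD}. It is therefore represented by a finitely summable Fredholm module \cite{Connes}. This amounts to two homomorphisms $\phi_\pm:C^\infty(P)\to\cB$ whose difference takes values in $\cL^{q'}$, for some $q'\geq q$. By split exactness of $K_0$, they induce a map
$$K_0(\cO(Y)\otimes C^\infty(P))\too K_0(\cO(Y)\otimes\cL^{q'})\,,$$
which in topological $K$-theory becomes the slant product with the given class. Finally, $\cL^{q'}/\cL^q$ is nilpotent by H\"older's inequality, and $K_0$ vanishes on nilpotent algebras. Hence $K_0(\cO(Y)\otimes\cL^q)\to K_0(\cO(Y)\otimes\cL^{q'})$ is surjective.
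\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}
(i)$\Rightarrow$(ii). Let $Y\to X$ be the affine torsor of \S\ref{sec:KH}. It has a $C^\infty$ section, which gives a homomorphism $\cO(Y)\to C^\infty(X)$. Pull back the structure sheaf of the diagonal from $X\times X$ to $Y\times Y$, and apply this homomorphism to the second factor. We get $w\in K_0(\cO(Y)\otimes C^\infty(X))$. By Grothendieck-Riemann-Roch, $\ch(w)=\Delta_\ast(\mathrm{Td}_X^{-1})$. Hence $h\mapsto\ch(w)/h$ is an isomorphism $H_\ast(X,\bbQ)\to H^\ast(X,\bbQ)$ which preserves parity. Lemma~\ref{lem:Fredholm} shows that $H_\cJ^{\even}(X)=H^{\even}(X,\bbQ)$.

For the odd part, choose smooth functions $z,f,g:S^1\to[0,1]$ with $fg=0$ and $f^2+g^2=z(1-z)$, such that $z$ increases from $0$ to $1$ on the support of $f$ and decreases back to $0$ on the support of $g$. Then
$$\pi=\begin{pmatrix}z&f+gt\\ f+gt^{-1}&1-z\end{pmatrix}\in M_2\big(\bbC[t^{\pm1}]\otimes C^\infty(S^1)\big)$$
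is an idempotent, whose image is a line bundle of degree $\pm1$ on $T^1\times S^1$. Let $h\in H_{\odd}(X,\bbQ)$. Apply Lemma~\ref{lem:Fredholm} to the variety $Y\times\bbG_m$, the manifold $X\times S^1$, the class $w\cdot[\pi]$, and the even homology class $h\times[S^1]$. We obtain an element of $K_0(\cO(Y)[t^{\pm1}]\otimes\cJ)$ whose Chern character has integral over $T^1$ equal to a nonzero multiple of $\ch(w)/h$. Its image in $\KH_{-1}(X;\cJ)$ shows that $\ch(w)/h\in H_\cJ^{\odd}(X)$.

(ii)$\Rightarrow$(iii) is Theorem~\ref{thm:Lunts} for Betti cohomology, and (iii)$\Rightarrow$(iv) is clear.

(iv)$\Rightarrow$(i). For the identity functor of a K3 surface $X$, the left-hand side of \eqref{eq:Lefschetz} is $24$. As $X$ has no odd cohomology, the right-hand side is $\dim H_\cJ^{\even}(X)$. If $\cJ$ contains no Schatten ideal, then $H_\cJ^{\even}(X)$ consists of Hodge classes by Theorem~\ref{thm:Hodge}(i), and has dimension at most $22$.\qed

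\subsection*{Proof of Corollary~\ref{cor:dichotomy}}
Apply Theorem~\ref{thm:main} if $\cJ$ contains a Schatten ideal, and Theorem~\ref{thm:Hodge}(i) with $j=0$ if it does not.\qed

\begin{example}[Curves]
Let $\cJ$ be the ideal generated by $\diag(2^{-n})$. It contains no Schatten ideal, but contains every operator whose singular values decay exponentially. In particular, it contains the Hankel operators with real analytic symbols. So there is a Toeplitz extension of the algebra $C^\omega(S^1)$ of real analytic functions by $\cJ$.

Let $X$ be a smooth projective curve. Restrict the class of the diagonal on $Y\times Y$ to a real analytic loop in the second factor, and apply the boundary map $K_0(\cO(Y)\otimes C^\omega(S^1))\to K_{-1}(\cO(Y)\otimes\cJ)$. Topologically this map is integration over $S^1$, so we obtain the Poincar\'e dual of the loop, up to sign. Hence $H^\ast_\cJ(X)=H^\ast(X,\bbQ)$. Thus the K3 surface in Theorem~\ref{thm:main}(iv) cannot be replaced by a curve. In positive genus we see also that the hypothesis of Theorem~\ref{thm:Hodge}(i) does not imply the conclusion of (ii).
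\end{example}

\begin{remark}
An ideal is sub-harmonic when some $\cL^q$ multiplies its root completion under the tensor product of operators \cite[Def.~6.5.1]{CorTh}. For ideals stable under this tensor product, that is the same as containing a Schatten ideal. For such ideals, Theorem~\ref{thm:main} says that the hypothesis of Theorem~\ref{thm:CT} is exactly the condition under which one recovers Betti cohomology.
\end{remark}

\end{document}
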